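\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp asymptotics for an explosion time]{Sharp asymptotics for the explosion time of a randomly perturbed system with blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Explosions, metastability, Eyring--Kramers law, irreversible diffusions}

\begin{abstract}
We add a small white noise to the discretized heat equation with a superlinear boundary flux. For data attracted by the stable equilibrium we obtain an asymptotic equivalent of every moment of the explosion time, in any dimension and for any exponent. Only logarithmic asymptotics were available. With three or more nodes the process is irreversible, and the exponential rate is strictly smaller than the one stated in the literature. On all sufficiently fine meshes we prove an Eyring--Kramers law whose prefactor is given by a Fredholm determinant, and we compute the limit of this prefactor as the mesh is refined.
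\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $h>0$, $p>1$ and $g(x)=(x^+)^p-x$. This article is about the effect of a weak noise on the system
\begin{equation}\label{ode}
\left\{\begin{array}{ll}
U_1'=\frac2{h^2}(U_2-U_1),\\[2pt]
U_i'=\frac1{h^2}(U_{i+1}-2U_i+U_{i-1}),& 2\le i\le d-1,\\[2pt]
U_d'=\frac2{h^2}(U_{d-1}-U_d+hg(U_d)),
\end{array}\right.
\end{equation}
which we abbreviate as $U'=b(U)=-AU+\frac2hg(U_d)e_d$. When $h=1/(d-1)$ it is the finite difference scheme for $u_t=u_{xx}$ on $(0,1)$ with $u_x(t,0)=0$ and $u_x(t,1)=g(u(t,1))$. Its equilibria are the origin, which attracts an open set $D_0$, and the saddle $\one=(1,\dots,1)$. Large positive data blow up in finite time. The perturbed equation is
\begin{equation}\label{sde}
dU=b(U)\,dt+\ve\sigma\,dW,
\end{equation}
where $W$ is a standard Brownian motion in $\R^d$ and $\sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_d)$ with all $\sigma_i>0$. The main case is $\sigma=\Id$.

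That case was introduced by Groisman and Saglietti \cite{GS}. Their main results, Theorems 2.5 and 2.6 of the arXiv version, concern the explosion time $\tau_\ve$ for data in $D_0$. They state that $\ve^2\log\tau_\ve$ converges in probability to $2\Delta_0/h$, where
$$\Delta_0=\frac{p-1}{p+1},$$
and that $\tau_\ve$ divided by one of its own quantiles is asymptotically exponential. Groisman, Saglietti and Saintier \cite{GSS} later reached the same level of precision for a stochastic PDE with an interior source and $1<p<5$.

For a double well much more is known, since the Eyring--Kramers law gives the mean transition time up to a factor $1+o(1)$. The existing results are of three kinds.
\begin{enumerate}
\item[(i)] For reversible diffusions the law is proved in \cite{BEGK}. Infinite-dimensional versions are in \cite{Ba,BG,BD}.
\item[(ii)] Irreversible diffusions with an explicit Gibbs measure are treated in \cite{LMS,LM,LS}. These works, and \cite{LMN1,LMN2} on exit times, start from a smooth decomposition of the drift into a gradient and a field orthogonal to it. The non-Gibbsian formula of \cite{LMN2} concerns the exit through a non-characteristic boundary.
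\item[(iii)] For the crossing of a saddle by a general irreversible diffusion there are formal derivations \cite{MS,BR}. We know of no proof.
\end{enumerate}

System \eqref{sde} with $\sigma=\Id$ and $d\ge3$ falls in the third group. The matrix $A$ is treated as symmetric in \cite{GS}, but $A_{12}=2A_{21}$ as soon as $d\ge3$. The field $b$ is a gradient for the scalar product given by
$$M=h\,\mathrm{diag}(\tfrac12,1,\dots,1,\tfrac12),$$
and the process is reversible only if $\sigma^2$ is a multiple of $M^{-1}$. Otherwise no decomposition as in (ii) is at hand.

Our purpose is to find the sharp asymptotics of $\tau_\ve$ in spite of this. For all values of the parameters we prove that
$$\E_u\tau_\ve\sim K\ve^{\alpha}|\log\ve|^{-j}e^{\Delta/\ve^2}$$
for suitable constants. On fine meshes we show that $\alpha=j=0$ and identify $K$. We also correct the rate in \cite{GS}. The value $2\Delta_0/h$ is right for $d=2$, but it is too large for every $d\ge3$, by a factor that tends to $2$ as the mesh is refined.

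The proof uses neither an invariant measure nor any regularity of the quasipotential. The forcings that cause no explosion form a convex set, a fact that underlies the criterion of Baras and Pierre \cite{BP} for semilinear equations. We show that the gauge of this set is Lipschitz and almost local in time, so that explosion becomes a large value of a convex functional of a Gaussian process. We then combine the Laplace method for Gaussian measures, in the spirit of \cite{ER,BA}, with a division into blocks as in extreme value theory \cite{Pi}. Determinants like ours, with zero modes removed, are derived formally for finite time horizons in \cite{SGG,STGS}. The main difficulties here are that the optimal paths take infinite time and that they are not explicit.

Section \ref{results} contains the definitions and the statements. Section \ref{det} studies the deterministic system with a forcing. In Section \ref{tail} we estimate the probability that the noise of a long time interval causes an explosion, and in Section \ref{meta} we deduce the asymptotics of $\tau_\ve$. The constants are computed in Section \ref{constants}.

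\section{Definitions and results}\label{results}

\subsection{Notation}
Since $b$ is $C^1$, equation \eqref{sde} has a unique solution up to the explosion time $\tau_\ve=\lim_n\inf\{t:|U(t)|\ge n\}$. We write $\PP_u$ and $\E_u$ when $U(0)=u$. Let $H=L^2(\R;\R^d)$, with norm $\|\cdot\|$, and let $X=C_0(\R)$, with the supremum norm. Translations are denoted by $\theta_sv=v(\cdot+s)$. The letters $c,C$ stand for positive constants.

\subsection{Instantons}
The relevant barrier is the quasipotential of the saddle \cite{FW}.

\begin{defi}
A control $w\in H$ is \emph{connecting} if $\dot\varphi=b(\varphi)+\sigma w$ has a solution with $\varphi(-\infty)=0$ and $\varphi(+\infty)=\one$. We let $\Delta$ be the infimum of $\frac12\|w\|^2$ over connecting controls, and we call the minimizers \emph{instantons}.
\end{defi}

The following facts are proved in Section \ref{det}. Instantons exist, and their paths satisfy $\varphi_d>0$. If $w$ is an instanton and $w'\in w^\perp$, then $\dot z=Db(\varphi)z+\sigma w'$ has exactly one solution vanishing at $\pm\infty$. The formula
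\begin{equation}\label{defK}
\ip{\K w'}{w'}=\frac{2}{h\sigma_d}\int_\R w_d\,g''(\varphi_d)\,z_d^2\,dt
\end{equation}
defines a self-adjoint trace class operator on $w^\perp$, with $0\le\K\le1$ and $\K\dot w=\dot w$. We shall refer to the condition
\begin{enumerate}
\item[(U)] the instanton is unique up to translations, and $\ker(1-\K)=\R\dot w$.
\end{enumerate}
Under (U), $\det'(1-\K)$ denotes the Fredholm determinant of $1-\K$ on $\{w,\dot w\}^\perp$.

\subsection{Main results}
The first theorem needs no assumption on the parameters or on the instantons.

\begin{teo}\label{main}
For all $d,h,p,\sigma$ there exist $K>0$, a rational $\alpha\ge0$ and an integer $j\ge0$ such that
$$\beta_\ve=K\ve^\alpha|\log\ve|^{-j}e^{\Delta/\ve^2}$$
satisfies, for all $t>0$ and all integers $n\ge1$,
$$\lim_{\ve\to0}\PP_u(\tau_\ve>t\beta_\ve)=e^{-t},\qquad \lim_{\ve\to0}\frac{\E_u\tau_\ve^n}{\beta_\ve^n}=n!,$$
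uniformly for $u$ in compact subsets of $D_0$.
\end{teo}

Under (U) the time scale takes the Eyring--Kramers form.

\begin{teo}\label{EK}
If (U) holds, then $\alpha=j=0$ and
\begin{equation}\label{prefactor}
K=2\pi\,\frac{\|w\|}{\|\dot w\|}\,\sqrt{{\det}'(1-\K)}.
\end{equation}
\end{teo}

The last theorem verifies (U) and evaluates the constants. Let $\lambda_+$ be the only positive eigenvalue of $Db(\one)$.

\begin{teo}\label{values}
Let $p>1$.
\begin{enumerate}
\item[(i)] If $\sigma^2=sM^{-1}$ with $s>0$, then (U) holds, $\Delta=\Delta_0/s$ and $K=2\pi\sqrt{p-1}/\lambda_+$. This includes $\sigma=\Id$ when $d=2$, with $s=h/2$.
\item[(ii)] If $\sigma=\Id$ and $d\ge3$, then $\Delta_0/h<\Delta<2\Delta_0/h$.
\item[(iii)] If $\sigma=\Id$ and $h=1/(d-1)$, then (U) holds for all $d\ge d_0(p)$, so that $\E_u\tau_\ve\sim Ke^{\Delta/\ve^2}$. As $d\to\infty$,
$$h\Delta\to\frac{p-1}{p+1},\qquad K\to\frac{2\pi\sqrt{p-1}}{\lambda_*},$$
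where $\lambda_*>0$ solves $\sqrt{\lambda_*}\tanh\sqrt{\lambda_*}=p-1$.
\end{enumerate}
\end{teo}

We do not know whether $\alpha=j=0$ in the remaining cases. In (iii) the limit $\ve\to0$ is taken first, and no uniformity in $d$ is claimed.

\section{The deterministic system}\label{det}

Put $f(x)=(x^+)^p$, $\kappa=2/h$ and $B=A+\kappa e_de_d^T$. Then $b(u)=-Bu+\kappa f(u_d)e_d$ and $B\one=\kappa e_d$. The matrix $B$ is self-adjoint for $\ip uv_M=u^TMv$, and $b=-M^{-1}\nabla V$, where
$$\ip u{Bu}_M=\frac1h\sum_{i<d}(u_{i+1}-u_i)^2+u_d^2,\qquad V(u)=\frac1{2h}\sum_{i<d}(u_{i+1}-u_i)^2+V_0(u_d)$$
and $V_0(x)=x^2/2-(x^+)^{p+1}/(p+1)$. Let $0<\lambda=\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $B$, with $M$-orthonormal eigenvectors $\phi^i$. The entries of $e^{-tB}$ are positive for $t>0$, and we may take $\phi^1>0$. Define
$$k(t)=\kappa(e^{-tB})_{dd}=\sum_i(\phi^i_d)^2e^{-\lambda_it}\quad(t>0),\qquad Gw(t)=\int_{-\infty}^te_d^Te^{-(t-s)B}\sigma w(s)\,ds.$$
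We set $k=0$ on $(-\infty,0]$ and $\check k(t)=k(-t)$. Since $B\one=\kappa e_d$, the function $k$ is a probability density. The operator $G:H\to X$ is bounded, and $GG^*m=\Gamma*m$ with
\begin{equation}\label{Gamma}
\Gamma(t)=\sum_i\sigma_i^2\int_0^\infty(e^{-sB})_{di}\,(e^{-(s+|t|)B})_{di}\,ds.
\end{equation}
For $\sigma^2=M^{-1}$ this equals $\Gamma_0(t)=\frac12\int_{|t|}^\infty k$. Hence $ce^{-\lambda|t|}\le\Gamma(t)\le Ce^{-\lambda|t|}$ for every $\sigma$.

\subsection{Safe forcings}
Given a bounded continuous function $\xi$ on a closed interval $I$, consider
\begin{equation}\label{Z}
\dot Z=-BZ+\kappa f(Z_d+\xi)e_d .
\end{equation}
We call $\xi$ \emph{safe on $I$} if for each $t_0\in I$ the solution with $Z(t_0)=0$ exists on $I\cap[t_0,\infty)$. The system is cooperative. So these solutions are nonnegative, and $\xi$ is safe whenever \eqref{Z} has a nonnegative supersolution on $I$.

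Since $f$ is convex and nondecreasing, safety is preserved by taking convex combinations and by decreasing $\xi$. The constant $\delta_0=\max_{x\ge0}(x-x^p)$ is safe, because $x^p\one$ solves \eqref{Z} for $\xi=x-x^p$. Therefore the gauge
$$N_I(\xi)=\inf\{s>0:\xi/s\text{ is safe on }I\},\qquad N=N_\R,$$
is sublinear and nondecreasing in $\xi$ and in $I$, and
$$|N_I(\xi)-N_I(\xi')|\le\delta_0^{-1}\sup_I|\xi-\xi'|.$$
The forcing $\xi$ is safe on $I$ if $N_I(\xi)<1$, and it is not if $N_I(\xi)>1$.

\begin{lema}\label{local}
Let $|\xi|\le R$ on $I$.
\begin{enumerate}
\item[(a)] If the solution with $Z(t_0)=0$ exists on $[t_0,t+1]\subset I$, then $|Z|\le C_R$ on $[t_0,t]$.
\item[(b)] For $\ell\ge8$, with the supremum taken over intervals,
$$N_I(\xi)\le\max\Big\{\frac12,\ \sup_{J\subset I,\ |J|\le\ell}N_J(\xi)\Big\}+\frac{C_R}\ell .$$
\end{enumerate}
\end{lema}

\begin{proof}
(a) We have $\dot Z_d\ge-B_{dd}Z_d+\kappa f(Z_d-R)$, so a large value of $Z_d$ forces blow-up within one unit of time. This bounds $Z_d$, and Duhamel's formula then bounds $Z$.

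(b) By homogeneity we may assume that $\xi$ is safe on every $J$, and we must show that $N_I(\xi)\le1+C_R/\ell$. We may also assume that $I$ is compact and longer than $\ell$. Divide $I$ by points $t_0<\dots<t_n$ with gaps in $[\ell/4,\ell/2]$, and let $Z^i$ be the solution on $[t_i,t_{i+2}]$ started from $0$.

Put $\bar Z=Z^0$ on $[t_0,t_1]$ and $\bar Z=Z^{n-2}$ on $[t_{n-1},t_n]$. On the other intervals $[t_i,t_{i+1}]$ put $\bar Z=(1-\chi)Z^{i-1}+\chi Z^i$, where $\chi$ grows linearly from $0$ at $t_i$ to $1$ at $t_{i+1}-1$ and then stays constant. By convexity and (a),
$$\bar Z'\ge-B\bar Z+\kappa f(\bar Z_d+\xi)e_d-\eta\one,\qquad \eta=C_R/\ell.$$
Thus $\bar Z+\eta B^{-1}\one$ is a nonnegative supersolution for the forcing $\xi-\eta(B^{-1}\one)_d$. The Lipschitz bound on $N_I$ concludes the proof.
\end{proof}

A \emph{front} is a continuous function $y$ with $y(-\infty)=0$ and $y(+\infty)=1$. We write $\Phi(y)=y-k*f(y)$, which belongs to $X$ when $y$ is a front.

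\begin{lema}\label{fronts}
Every front satisfies $N(\Phi(y))=1$. A control $w$ is connecting if and only if $N(Gw)=1$. In that case $\Phi(\varphi_d)=Gw$ and $b(\varphi)\in H$.
\end{lema}

\begin{proof}
Let $\xi$ be bounded and safe on $\R$. The solutions of \eqref{Z} started from $0$ at $t_0$ increase as $t_0\downarrow-\infty$. By Lemma \ref{local}(a) they converge to a bounded solution $Z^\xi$, which is the smallest nonnegative solution on $\R$. The function $y^\xi=Z_d^\xi+\xi$ solves $\Phi(y^\xi)=\xi$ and is nondecreasing in $\xi$.

Now let $y$ be a front and $\xi=\Phi(y)$. Then $\kappa\int_{-\infty}^te^{-(t-s)B}e_df(y(s))\,ds$ solves \eqref{Z}. So $\xi$ is safe and $\xi\le y^\xi\le y$. Both $y$ and $y^\xi$ vanish at $-\infty$ and $f'(0)=0$, so they agree on a left half-line by contraction, and hence everywhere. If $N(\xi)<1$, then $\xi+\eta$ is safe for some constant $\eta>0$. The number $x=\liminf_{t\to+\infty}y^{\xi+\eta}(t)$ lies in $[1,\infty)$, and Fatou's lemma gives $x\ge x^p+\eta$. This is impossible, so $N(\xi)=1$.

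If $w$ is connecting, Duhamel's formula gives $\Phi(\varphi_d)=Gw$, so $N(Gw)=1$. Conversely, let $\xi=Gw$ satisfy $N(\xi)=1$. Then $s\xi$ is safe for $0<s<1$, and so is $\xi$, by Lemma \ref{local}(a) and continuous dependence. The function $\varphi=Z^\xi+\int_{-\infty}^te^{-(t-s)B}\sigma w\,ds$ is a bounded solution of $\dot\varphi=b(\varphi)+\sigma w$. It vanishes at $-\infty$, because for small $\eta>0$ the vector $\eta\one$ is a supersolution of \eqref{Z} wherever $\xi\le\eta$. From
$$\tfrac d{dt}V(\varphi)\le-\tfrac12|b(\varphi)|_M^2+\tfrac12|\sigma w|_M^2$$
we get $b(\varphi)\in H$. Since $b(\varphi)$ is uniformly continuous, $\varphi$ tends to $0$ or to $\one$ at $+\infty$.

In the first case $y^\xi\in X$. The derivative of $\Phi:X\to X$ at $y^\xi$ is then the identity minus a compact operator, and it is injective by the contraction argument above. So $\Phi(X)$ contains a neighborhood of $\xi$. All elements of $\Phi(X)$ are safe, which contradicts $N(\xi)=1$.
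\end{proof}

It follows that $0<\Delta<\infty$ and
\begin{equation}\label{sup}
\sup_{\|w\|=1}N(Gw)=(2\Delta)^{-1/2}.
\end{equation}

\subsection{The linearized equation}
We write $L_av=v-k*(av)$ and $\check L_av=v-\check k*(av)$. The next lemma is stated for more general kernels, which will be needed in Section \ref{constants}.

\begin{lema}\label{linear}
Let $k$ be any mixture of exponential densities on $(0,\infty)$. Let $a\ge0$ be continuous, with $a(-\infty)=0$ and $a(+\infty)=p$. There is a strictly positive $\rho\in X\cap L^1$ such that, both on $X$ and on $L^1$, the operator $L_a$ is injective with range $\{\eta:\int a\rho\eta=0\}$, and $\check L_a$ is onto with kernel $\R\rho$. Moreover, if $v\in X$ and $L_av\in L^1$, then $v\in L^1$.
\end{lema}

\begin{proof}
We use Krein's theorem \cite{Kr}: if the identity minus a Wiener--Hopf operator with integrable kernel has a nowhere vanishing symbol, then it is Fredholm on $L^1(\R_+)$ and on $C_0([0,\infty))$, with index equal to minus the winding number of the symbol.

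Replacing $a$ by $p1_{\R_+}$ is a compact perturbation, and it reduces $L_a$ and $\check L_a$ to such operators. The symbol $1-p\int k(t)e^{-ist}dt$ equals $1-p<0$ at $s=0$, tends to $1$ at $\pm\infty$, and its imaginary part has the sign of $s$. Hence $L_a$ and $\check L_a$ are Fredholm, with opposite indices of modulus one.

The operator $L_a$ is injective on $L^1+L^\infty$. Indeed, let $L_av=0$ and let $a\le1/2$ on $(-\infty,T]$. Then $\sup_{t\le T}\int_{t-1}^t|v|$ is at most half of itself, and uniqueness for Volterra equations gives $v=0$ after $T$ as well. So $L_a$ has index $-1$. If a measure or a bounded function $\mu$ annihilates the range of $\check L_a$, then $\mu=a\,(k*\mu)$ and $L_a(k*\mu)=0$, so $\mu=0$. Thus $\check L_a$ is onto and has a one-dimensional kernel.

Let $m\ne0$ be a measure annihilating $L_aX$, and let $\rho=\check k*m\in L^1$. Then $m=a\rho$ and $\check L_a\rho=0$. Split $\check k$ into a continuous compactly supported part and a part of small $L^1$ norm. A Neumann series then shows that $\rho\in X$. So $m$ is bounded and annihilates $L_aL^1$ too. The last assertion follows from this and from injectivity on $L^1+L^\infty$.

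It remains to prove positivity. Suppose that $v\in X$ and $L_av=\eta\ge0$ with $a\eta\not\equiv0$. Iteration gives $v\ge\eta$, so $v>0$ on a right half-line. Since $p>1$, there is $\ell$ such that $v(t)>\min_{[t-\ell,t]}v$ for all large $t$. This contradicts $v(+\infty)=0$. Hence $\ip m\cdot$ does not vanish on the convex cone of such $\eta$, and we may take it to be positive there. Then $m\ge0$ and its support is unbounded above, so $\rho>0$.
\end{proof}

The lemma also shows that $L_a^*\mu=\mu-a\,(\check k*\mu)$ is onto on $L^1$, with kernel $\R a\rho$.

To describe the decay at $-\infty$ we use the weight $\omega(t)=\min\{e^{\lambda t},1\}$. It satisfies $e^{-\lambda|t-s|}\le\omega(t)/\omega(s)$.

\begin{lema}\label{decay}
Let $F,q\ge0$ be bounded, with $q(-\infty)=0$ and $F\le C\omega+e^{-\lambda|\cdot|}*(qF)$. Then $F=O(\omega^s)$ for every $s<1$. If $q=O(\omega^c)$ for some $c>0$, then $F=O(\omega)$.
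\end{lema}

\begin{proof}
After increasing $C$ we may replace $q$ by $q1_{(-\infty,-T]}$. For large $T$ the map $F\mapsto e^{-\lambda|\cdot|}*(qF)$ is then a contraction on $L^\infty$ and on $\omega^sL^\infty$, and iteration gives the first claim. For the second, insert the first into the inequality, with $s+c>1$.
\end{proof}

\subsection{Existence and properties of instantons}

\begin{prop}\label{compact}
If $\limsup\frac12\|w_n\|^2\le\Delta$ and $\liminf N(Gw_n)\ge1$, then suitable translates of a subsequence of $(w_n)$ converge in $H$ to an instanton.
\end{prop}

\begin{proof}
Fix a large $\ell$. For large $n$, Lemma \ref{local}(b) gives an interval $J$ with $|J|\le\ell$ and $N_J(Gw_n)\ge1-C/\ell$. Extend $J$ by $\ell$ to the left and call the result $J'$. On $J$ we have $|Gw_n-G(1_{J'}w_n)|\le Ce^{-\lambda\ell}$. So \eqref{sup} yields $\|1_{J'}w_n\|^2\ge2\Delta-C/\ell$.

The intervals obtained from two large values of $\ell$ must intersect. Hence the densities $|w_n|^2$ are tight after translation. Along a subsequence $w_n\to w$ weakly, and tightness gives $Gw_n\to Gw$ in $X$. Then $N(Gw)\ge1$, so $\frac12\|w\|^2=\Delta$, $N(Gw)=1$, and the convergence is strong.
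\end{proof}

\begin{prop}\label{EL}
Let $w$ be an instanton and $y=\varphi_d$. There is $m\ge0$, with $\|m\|_1\le2\Delta/\delta_0$, such that
\begin{equation}\label{ELeq}
w=G^*m,\qquad y=k*f(y)+\Gamma*m,\qquad m=f'(y)\rho,\qquad\rho=\check k*m.
\end{equation}
Moreover $y\ge c\omega$, and $y,\dot y,\rho,w,\dot w$ are $O(\omega)$.
\end{prop}

\begin{proof}
By the Hahn--Banach theorem there is a measure $m$ with $\ip m\cdot\le2\Delta N$ on $X$ and $\ip m{Gw}=2\Delta$. It is positive and has mass at most $2\Delta/\delta_0$. By \eqref{sup} we have $\|G^*m\|\le\|w\|$, while $\ip{G^*m}w=\|w\|^2$. So $w=G^*m$. By Lemma \ref{fronts}, the function $v\mapsto\ip m{\Phi(y+v)}$ on $X$ is maximal at $0$, and this gives $m=f'(y)\rho$.

The lower bound on $y$ follows from $y\ge\Gamma*m$ and $y(+\infty)=1$. Next apply both parts of Lemma \ref{decay}, in turn, to $F=y+e^{-\lambda|\cdot|}*m$ and $q=Cy^{p-1}$. This bounds $y$, $\rho$ and $w$, and Duhamel's formula bounds $\varphi$. Finally, $\dot\varphi=b(\varphi)+\sigma w$ and $\dot w=\sigma B^T\sigma^{-1}w-m\sigma e_d$.
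\end{proof}

The same argument proves the dual formula
\begin{equation}\label{dual}
\frac1{2\Delta}=\max\big\{\ip\mu{\Gamma*\mu}:\ \ip\mu\cdot\le N\text{ on }X\big\}.
\end{equation}
The competitors are positive measures of mass at most $1/\delta_0$, and they do not depend on $\sigma$.

Put $a=f'(y)$ and $\psi=f''(y)\rho$. Then $\psi\in L^1$ and $\psi=O(\omega^{p-1})$. By Lemma \ref{linear}, $\mathcal R=L_a^{-1}G$ is bounded from $w^\perp$ to $X$, and $\mathcal Rw'$ is the function $z_d$ in \eqref{defK}. Since $\rho=\kappa w_d/\sigma_d$, we have
$$\ip{\K w'}{w'}=\int\psi\,(\mathcal Rw')^2 .$$
So $\K\ge0$ and $\mathrm{tr}\,\K\le\|\psi\|_1\|\mathcal R\|^2$.

If $\mu\in L^1$ solves $L_a^*\mu=\psi\,\mathcal Rw'$, then $\K w'$ is the projection of $G^*\mu$ on $w^\perp$. We are free to add multiples of $m$ to $\mu$. Therefore $\K w'=w'$ if and only if $w'=G^*\mu$ for a solution $(v,\mu)\in X\times L^1$ of
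\begin{equation}\label{jacobi}
L_av=\Gamma*\mu,\qquad L_a^*\mu=\psi v.
\end{equation}
Differentiating \eqref{ELeq} we find that $\K\dot w=\dot w$ and $\mathcal R\dot w=\dot y$.

\subsection{The neighborhood of an instanton}
Fix an instanton $w_0$, with associated $y_0,m_0,a,\psi$, and let $\xi_0=Gw_0$. We use the Banach spaces
$$\mathcal Y=\{v\in X:\sup|v|/\omega<\infty\},\qquad\mathcal Z=L^1(dt/\omega),\qquad X_\gamma=e^{\gamma|t|}X,$$
the last one with norm $\|v\|_\gamma=\sup e^{-\gamma|t|}|v(t)|$. Call a pair $(y,m)$ \emph{admissible} if it lies in a sufficiently small neighborhood of $(y_0,m_0)$ in $(y_0+\mathcal Y)\times\mathcal Z$ and satisfies $m=f'(y)\,(\check k*m)$.

\begin{lema}\label{expansion}
There is $\gamma\in(0,\lambda)$ with the following property. For each admissible pair, $m$ is a bounded functional on $X_\gamma$, and there is a bounded quadratic form $Q$ on $X_\gamma$ such that, for small $\eta\in X$,
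$$N(\Phi(y)+\eta)\ge1\iff\ip m\eta+\tfrac12Q(\eta)+o(1)\|\eta\|_\gamma^2\ge0 .$$
Here $o(1)\to0$ as $\|\eta\|_\infty\to0$, uniformly in the pair. Both $m$ and $Q$ depend continuously on the pair, in norm. At $(y_0,m_0)$ we have $Q(Gw')=\ip{\K w'}{w'}$ for $w'\perp w_0$.
\end{lema}

\begin{proof}
Let $\mathcal L_y(v,s)=L_{f'(y)}v+s\xi_0$. Since $\ip{m_0}{\xi_0}>0$, the map $\mathcal L_{y_0}:X\times\R\to X$ is an isomorphism. Conjugation by $e^{\gamma|t|}$ changes it little in norm when $\gamma$ is small. So there is $\gamma_0\in(0,\lambda)$ such that $\mathcal L_y^{-1}$ is uniformly bounded on $X_\gamma$ for $0\le\gamma\le\gamma_0$ and $y$ near $y_0$.

From $\ip m{\mathcal L_y(v,s)}=s\ip m{\xi_0}$ we get $\int e^{\gamma_0|t|}|m|\le C$. Thus $\rho=\check k*m$ is $O(e^{-\gamma_0t})$ as well as $O(\omega)$. Choose $4\gamma=\min\{\gamma_0,\lambda(p-1)\}$. Since $y$ is comparable to $\omega$,
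\begin{equation}\label{weight}
|\rho|\,(1+y^{p-2})\le Ce^{-4\gamma|t|}.
\end{equation}
Let $\mathcal S_y$ be the first component of $\mathcal L_y^{-1}$ and define $Q(\eta)=\int f''(y)\rho\,(\mathcal S_y\eta)^2$. The bounds just obtained give the boundedness and continuity of $m$ and $Q$. The last claim holds because $\mathcal S_{y_0}G=\mathcal R$ on $w_0^\perp$.

By the inverse function theorem we can write $\Phi(y)+\eta=\Phi(y+v)+s\xi_0$ with $\|v\|_\infty+|s|\le C\|\eta\|_\infty$. The convex function $t\mapsto N(\Phi(y+v)+t\xi_0)$ equals $1$ at $t=0$ and is smaller than $1$ at $t=-1$. Hence $N(\Phi(y)+\eta)\ge1$ if and only if $s\ge0$. With $\mathcal B=f(y+v)-f(y)-f'(y)v$ we have
$$\mathcal L_y(v,s)=\eta+k*\mathcal B,\qquad s\ip m{\xi_0}=\ip m\eta+\int\rho\,\mathcal B .$$
Since $|\mathcal B|\le o(1)|v|$, the first identity gives $\|v-\mathcal S_y\eta\|_\gamma=o(1)\|\eta\|_\gamma$. We also have $|\mathcal B|\le C(1+y^{p-2})v^2$. Using Taylor's formula on a large compact interval and \eqref{weight} outside it, we obtain $\int\rho\mathcal B=\frac12\int f''(y)\rho v^2+o(1)\|v\|_\gamma^2$. This proves the lemma.
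\end{proof}

We can now check that $\K\le1$. Otherwise there are $w'\perp w_0$ and $c$ with $\|w'\|^2<4\Delta c<\ip{\K w'}{w'}$. For small $s\ne0$ the control $w=(1-cs^2)w_0+sw'$ then has $\frac12\|w\|^2<\Delta$, while $N(Gw)\ge1$ by the lemma. This contradicts \eqref{sup}.

Let $n=\dim\ker(1-\K)\ge1$. By density there is an $n$-dimensional space $E\subset w_0^\perp$ of functions that are $O(\omega)$, with $E^\perp\cap\ker(1-\K)=\{0\}$. If $n=1$ we take $E=\R\dot w_0$. Let $\Pi$ be the orthogonal projection of $H$ on $E$, and $\Pi^\perp=1-\Pi$. As $\K$ is compact,
\begin{equation}\label{gap}
\text{the compression of $\K$ to }w_0^\perp\cap E^\perp\text{ has norm smaller than }1 .
\end{equation}

\begin{prop}\label{reduction}
There are admissible pairs $(y_x,m_x)$, real analytic in $x\in E$ near $0$ and equal to $(y_0,m_0)$ at $x=0$, such that $w_x=x+\Pi^\perp G^*m_x$ satisfies $Gw_x=\Phi(y_x)$. The function $S(x)=\frac12\|w_x\|^2$ is analytic and $S\ge\Delta$. The curve $x(s)=\Pi\theta_sw_0$ has $x'(0)\ne0$, and $w_{x(s)}=\theta_sw_0$ for small $s$.
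\end{prop}

\begin{proof}
Consider the map
$$(y,m,x)\mapsto\big(\Phi(y)-G(x+\Pi^\perp G^*m),\ m-f'(y)\,(\check k*m)\big)\in\mathcal Y\times\mathcal Z .$$
It is analytic near $(y_0,m_0,0)$. Indeed, $y_0$ is comparable to $\omega$, so $f(y_0+v)$ and $f'(y_0+v)$ are power series in $v/y_0$, and convolution with $\check k$ or $\Gamma$ maps $\mathcal Z$ into $\mathcal Y$. Its derivative in $(y,m)$ is
$$\mathcal A(v,\mu)=\big(L_av-G\Pi^\perp G^*\mu,\ L_a^*\mu-\psi v\big).$$

We first study $\mathcal A$ on $X\times L^1$. Add $\psi$ times the first component to the second. The second component becomes $L_a^*\mu$ plus an operator that is compact, by the Arzel\`a--Ascoli theorem and $\psi\in L^1$. Hence $\mathcal A$ is Fredholm of index $-1+1=0$. Suppose that $\mathcal A(v,\mu)=0$ and put $w'=\Pi^\perp G^*\mu$. Then $L_av=Gw'$, so $w'\in w_0^\perp\cap E^\perp$ and
$$\|w'\|^2=\ip\mu{L_av}=\int\psi v^2=\ip{\K w'}{w'}.$$
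By \eqref{gap}, $w'=0$. Then $v=0$ and $\mu=sm_0$, and $0=w'=sw_0$ gives $\mu=0$. So $\mathcal A$ is invertible on $X\times L^1$.

If $\mathcal A(v,\mu)\in\mathcal Y\times\mathcal Z$, then Lemma \ref{decay} applies to $F=|v|+e^{-\lambda|\cdot|}*|\mu|$ and $q=C\omega^{p-1}$. It follows that $(v,\mu)\in\mathcal Y\times\mathcal Z$. Thus $\mathcal A$ is also invertible on $\mathcal Y\times\mathcal Z$, and the analytic implicit function theorem provides the family.

Lemma \ref{fronts} gives $S\ge\Delta$. The triples $(\theta_sy_0,\theta_sm_0,x(s))$ are zeros of the map and depend continuously on $s$, so they belong to the family. Finally, $x'(0)=\Pi\dot w_0\ne0$ by the choice of $E$.
\end{proof}

\section{Explosions in a long time interval}\label{tail}

Let $\dot W$ be a white noise on the whole line. Put $\zeta=G\dot W$ and, for an interval $J$, $\zeta^J=G(1_J\dot W)$. These are coordinates of Ornstein--Uhlenbeck processes. A union bound over unit intervals gives
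\begin{equation}\label{OU}
\PP\Big(\sup_I|\zeta^J|>x\Big)\le C(1+|I\cap J|)e^{-cx^2},
\end{equation}
and, when $J\supset[-R,R]$,
\begin{equation}\label{trunc}
\PP\big(\|\zeta-\zeta^J\|_\gamma>xe^{-\gamma R}\big)\le Ce^{-cx^2}.
\end{equation}
By \eqref{sup}, $N_I(\zeta^J)$ is a $(2\Delta)^{-1/2}$-Lipschitz function of the noise in the directions of $H$. Its mean is bounded through \eqref{OU}. Gaussian concentration therefore gives, for small $\ve$,
\begin{equation}\label{crude}
\PP\big(N_I(\ve\zeta^J)\ge1-\ve\big)\le\exp\big(-\Delta\ve^{-2}+\ve^{-5/4}\big)\qquad\text{if }|I\cap J|\le\ve^{-5}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(e^{-(\Delta+c)/\ve^2})$ for some $c>0$.

We also need the following consequence of the resolution of singularities; see \cite[Chapter 7]{AGV} or \cite[Lemma 2.4 and Theorem 2.10]{Lin}. Let $S\ge S(0)$ be real analytic near $0\in\R^n$. There are a neighborhood $O$ of $0$, a rational $\beta\ge0$ and an integer $j\ge0$ such that
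\begin{equation}\label{hironaka}
\lim_{t\to\infty}\ t^\beta(\log t)^{-j}\int F(x)\,e^{-t(S(x)-S(0))}dx
\end{equation}
exists and is finite for every $F\in C_c^\infty(O)$. The limit is positive if $F\ge0$ and $F(0)>0$. By uniform approximation the same holds for $F\in C_c(O)$.

\subsection{The contribution of one instanton}

\begin{prop}\label{laplace}
Let $w_0$ be an instanton and $\xi_0=Gw_0$. There are a rational $\alpha_0\ge0$ and an integer $j_0\ge0$ such that the following holds for all small $\delta$. If $\chi:X\to[0,1]$ is Lipschitz, vanishes outside the ball $B_\delta(\xi_0)$ and has $\chi(\xi_0)>0$, then
$$\E\big[\chi(\ve\zeta^J);\,N(\ve\zeta^J)\ge1\big]\sim c(\chi)\,\ve^{-\alpha_0}|\log\ve|^{j_0}e^{-\Delta/\ve^2}$$
with $c(\chi)>0$, uniformly over intervals $J\supset[-1/\ve,1/\ve]$ with $\log|J|\le2\ve^{-3/2}$.

Under (U) we have $\alpha_0=j_0=0$, and $c(\chi)/\int\chi(\theta_s\xi_0)\,ds$ tends to the inverse of the right-hand side of \eqref{prefactor} as $\delta\to0$, uniformly in $\chi$.
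\end{prop}

\begin{proof}
\textbf{1}. We begin by localizing. By \eqref{trunc}, the complement of $\Omega=\{\|\zeta-\zeta^J\|_\gamma\le\ve^2\}$ has negligible probability. Let $x=\ve\Pi\dot W\in E$, and let $\delta'>0$ be small. On $\Omega\cap\{\chi(\ve\zeta^J)>0\}$ we have
$$\ve\ip{w_0}{\dot W}=\ip{m_0}{\ve\zeta}\ge2\Delta-C\delta.$$
This inequality has probability at most $e^{-(\Delta-C\delta)/\ve^2}$, and it is independent of $x$. So the contribution of $|x|\ge\delta'/2$ is negligible when $\delta\le c\delta'^2$. We may thus insert in the expectation the factor $1_\Omega\,\Xi(x)$, where $\Xi:E\to[0,1]$ is continuous, equals $1$ for $|x|\le\delta'/2$ and vanishes for $|x|\ge\delta'$.

\smallskip\noindent\textbf{2}. Next we choose coordinates. With the notation of Proposition \ref{reduction}, put
$$\xi_x=Gw_x,\qquad q_x=\Pi^\perp G^*m_x,\qquad\hat q_x=q_x/\|q_x\|^2,$$
and let $Q_x$ be the form attached to $(y_x,m_x)$. Write
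$$\ve\dot W=w_x+\ve^2z\,\hat q_x+\ve\dot W_x,$$
where $z\in\R$ and $\dot W_x$ is the projection of $\dot W$ on $(E\oplus\R q_x)^\perp$. The pair $(x,z)$ has density
$$\frac{\ve^{1-n}}{(2\pi)^{(n+1)/2}\|q_x\|}\exp\Big(-\frac{S(x)}{\ve^2}-z-\frac{\ve^2z^2}{2\|q_x\|^2}\Big).$$
Given $(x,z)$, $\dot W_x$ is a white noise on $(E\oplus\R q_x)^\perp$. We realize all these conditional laws as projections of one white noise $\dot W'$. Then
$$\zeta_x:=G\dot W_x=\zeta'-\ip{m_x}{\zeta'}G\hat q_x,\qquad\zeta'=G\Pi^\perp\dot W'.$$
Note that $\ip{m_x}{G\hat q_x}=1$ and $\ip{m_x}{\zeta_x}=0$.

Let $\eta=\ve\zeta^J-\xi_x$. On $\Omega$ we have, with the first error measured in $X_\gamma$,
$$\eta/\ve=\zeta_x+\ve z\,G\hat q_x+O(\ve^2),\qquad\ip{m_x}\eta=\ve^2(z+O(\ve)).$$
Where the integrand is nonzero we have $\|\eta\|_\infty\le C\delta'$, and therefore $\ve^2|z|\le C\delta'$. By Lemma \ref{expansion}, the event $N(\ve\zeta^J)\ge1$ becomes
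\begin{equation}\label{event}
z+\tfrac12Q_x(\eta/\ve)+o(1)\|\eta/\ve\|_\gamma^2+O(\ve)\ge0,
\end{equation}
where $o(1)\to0$ as $\|\eta\|_\infty\to0$.

\smallskip\noindent\textbf{3}. We now dominate the integrand. Fix $\vartheta\in(0,1/2)$. Since $\ve^2z^2\le C\delta'|z|$, for small $\delta'$ and $\ve$ the inequality \eqref{event} implies
$$-z\le\tfrac12Q_0(\zeta_0)+\vartheta\big(\|\zeta'\|_\gamma^2+|z|\big)+1 .$$
Hence $z\ge-\Theta$, where $\Theta=\frac12Q_0(\zeta_0)+C\vartheta\|\zeta'\|_\gamma^2+2$. The variable $Q_0(\zeta_0)$ is the Gaussian quadratic form of the trace class operator in \eqref{gap}. So $e^{Q_0(\zeta_0)/2}$ has a finite moment of some order larger than one. H\"older's inequality and Fernique's theorem give $\E e^\Theta<\infty$ for small $\vartheta$. Thus $e^{-z}1_{\{z\ge-\Theta\}}$ is integrable for $dz\otimes\PP$, and it does not depend on $\ve$, $x$ or $J$.

\smallskip\noindent\textbf{4}. Finally we pass to the limit. Fix $z$, and let $\ve\to0$ along a sequence for which $x$ converges. The conditional probability of $\Omega$ tends to one, by \eqref{trunc} and the bound $\|G(1_{J^c}w)\|_\gamma\le Ce^{-\gamma/\ve}\|w\|$. Moreover
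$$\eta=-G(1_{J^c}w_x)+\ve^2z\,G(1_J\hat q_x)+\ve\,G(1_J\dot W_x)$$
tends to zero in $X$ in probability, by \eqref{OU} and $\ve^2\log|J|\to0$. So \eqref{event} turns into $z+\frac12Q_x(\zeta_x)\ge0$. By dominated convergence, the expectation in the statement equals, up to a negligible term,
\begin{equation}\label{reduced}
\frac{\ve^{1-n}}{(2\pi)^{(n+1)/2}}\int_E\Xi(x)\big(\chi(\xi_x)F(x)+o(1)\big)e^{-S(x)/\ve^2}dx,\qquad F(x)=\frac{\E e^{Q_x(\zeta_x)/2}}{\|q_x\|}.
\end{equation}
The $o(1)$ is uniform in $x$ and $J$, and $F$ is continuous and positive.

Now \eqref{hironaka} gives the asymptotics, with $\alpha_0=n-1-2\beta$. The function $S$ attains its minimum $\Delta$ along the curve $x(s)$. Integrating over a tube of radius $\ve$ around this curve, we see that \eqref{reduced} is at least $ce^{-\Delta/\ve^2}$. Hence $\alpha_0\ge0$.

Under (U) we have $n=1$, so the curve covers a neighborhood of $0$ and $S\equiv\Delta$ there. Also $|x'(0)|=\|\dot w_0\|$ and $F(0)=\|w_0\|^{-1}\det'(1-\K)^{-1/2}$. The change of variables $x=x(s)$ in \eqref{reduced} gives the last claim.
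\end{proof}

\subsection{The sum over instantons}
From here to the end of Section \ref{meta} we take $\ell=\ve^{-4}$.

\begin{prop}\label{block}
There is $\beta_\ve$ of the form stated in Theorem \ref{main} such that
$$\PP\big(N(\ve\zeta^{[0,T]})\ge1\big)\sim T/\beta_\ve$$
uniformly for $\frac12\le\ve^{3/2}\log T\le2$. Under (U) its constants are those of Theorem \ref{EK}.
\end{prop}

\begin{proof}
Let $\mathcal M=\{Gw:w\text{ is an instanton}\}$. By Proposition \ref{compact}, $\mathcal M$ consists of the integer translates of a compact set. Cover that set by finitely many balls $B_{\delta_i/2}(\xi_i)$, $i\ge1$, where $\xi_i\in\mathcal M$ and the radius $\delta_i\le\delta_0/4$ is allowed by Proposition \ref{laplace}. Put $c_0=\min_i\delta_i/4$ and
$$\tilde\chi_i(\xi)=(\delta_i-\|\xi-\xi_i\|_\infty)^+,\qquad\Psi=\sum_i\sum_{l\in\mathbb Z}\tilde\chi_i\circ\theta_l,\qquad\chi_i=\frac{\tilde\chi_i}{\max\{\Psi,c_0\}}.$$
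Each $\xi_i$ vanishes at infinity and has maximum at least $\delta_0$. So the number of nonzero terms in $\Psi(\xi)$ is bounded, and the $\chi_i$ are Lipschitz. Moreover $\sum_{i,l}\chi_i\circ\theta_l\le1$, with equality within distance $c_0$ of $\mathcal M$.

Let $\xi=\ve\zeta^{[0,T]}$ and $c>0$. We apply Borell's isoperimetric inequality \cite{Bo} to the event $\|\zeta^{[0,T]}\|_\infty\le C\sqrt{\log T}$, which has probability at least $1/2$. Outside an event of probability at most $e^{-(\Delta+c)/\ve^2}$, there is $w$ with
$$\tfrac12\|w\|^2\le\Delta+c,\qquad\|\xi-Gw\|_\infty\le C\ve\sqrt{\log T}=o(1).$$
If in addition $N(\xi)\ge1$, and $c$ and $\ve$ are small, Proposition \ref{compact} places $\xi$ within distance $c_0$ of $\mathcal M$. Hence, up to a negligible term,
$$\PP(N(\xi)\ge1)=\sum_{i,l}\E\big[\chi_i(\theta_l\xi);\,N(\xi)\ge1\big].$$

Suppose that $N(\xi)\ge1$ and $\chi_i(\theta_l\xi)>0$ for some $l\notin[1/\ve,T-1/\ve]$. Then $|\xi|\le C$ everywhere and $|\xi|\le\delta_0/2$ on $[\ell,T-\ell]$. Lemma \ref{local}(b) gives $N_I(\xi)\ge1-\ve$ for $I=(-\infty,2\ell]$ or for $I=[T-2\ell,\infty)$. By \eqref{crude}, these values of $l$ contribute $o(Te^{-\Delta/\ve^2})$ in total.

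For the remaining $(1+o(1))T$ values of $l$, the process $\theta_l\xi$ has the law of $\ve\zeta^{[-l,T-l]}$, and Proposition \ref{laplace} applies. We obtain the result by keeping the indices $i$ of largest order.

Under (U) all indices have the same order, $K^{-1}=\sum_ic(\chi_i)$, and $\sum_i\int\chi_i(\theta_s\xi_i)\,ds=1$. Since $K$ does not depend on the cover, we may let the radii tend to zero. This gives \eqref{prefactor}.
\end{proof}

\section{Metastable behavior in the domain of attraction}\label{meta}

\begin{proof}[Proof of Theorems \ref{main} and \ref{EK}]
Let $u$ range over a compact subset of $D_0$, and put
$$Y(t)=e^{-tB}u+\ve\int_0^te^{-(t-s)B}\sigma\,dW(s),\qquad\xi=Y_d .$$
Then $Z=U-Y$ solves \eqref{Z} with $Z(0)=0$. So $\tau_\ve>t$ if and only if $\xi$ is safe on $[0,t]$.

Let $T=\exp(\ve^{-3/2})$ and $I_n=[nT,(n+1)T]$. The variables $N_n=N(\ve\zeta^{I_n})$ are independent and identically distributed. Take $\beta_\ve$ from Proposition \ref{block}. Replacing $\ve$ by $\ve/(1\pm\ve^3)$ changes $\beta_\ve$ by a factor $1+o(1)$. By homogeneity,
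\begin{equation}\label{pm}
\PP(N_n\ge1\pm\ve^3)\sim T/\beta_\ve .
\end{equation}
The bound in \eqref{crude} is $o(T/\beta_\ve)$. Also, for small $\ve$,
\begin{equation}\label{forget}
|Y(nT)|\le\ve^{-2}\quad\Longrightarrow\quad|\xi-\ve\zeta^{I_n}|\le\ve^4\ \text{ on }I_n'=[nT+\ell,(n+1)T].
\end{equation}

\smallskip\noindent\textbf{1}. We first bound $\tau_\ve$ from below. Let $l=\lceil t\beta_\ve/T\rceil$. By \eqref{pm}, with probability $e^{-t}+o(1)$ we have $N_n<1-\ve^3$ for all $n<l$. We claim that, for a large constant $R$ and with probability $1-o(1)$,
$$\sup_{[0,lT]}|Y|\le R,\qquad N_{[nT-2\ell,nT+2\ell]\cap\R_+}(\xi)<1-\ve^3\quad\text{for }0\le n\le l .$$
The first bound follows from \eqref{OU}, which holds for every coordinate. For $n\ge1$ the second follows from \eqref{crude} and a union bound. For $n=0$, note that $(1+c)u\in D_0$ for some $c>0$ independent of $u$. So the forcing $(e^{-tB}u)_d$ has gauge at most $1/(1+c)$ on $\R_+$, while the noise is uniformly small on $[0,2\ell]$ with high probability.

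On these events \eqref{forget} shows that $N_J(\xi)\le1-\ve^3/2$ for every $J\subset[0,lT]$ with $|J|\le\ell$. By Lemma \ref{local}(b), $N_{[0,lT]}(\xi)<1$. Hence $\PP_u(\tau_\ve>t\beta_\ve)\ge e^{-t}+o(1)$.

\smallskip\noindent\textbf{2}. We now bound $\tau_\ve$ from above. Let $\mathcal E_n$ be the event that $N_n\ge1+\ve^3$, that $\ve\|\zeta^{I_n}\|_\infty\le R$, and that $N_I(\ve\zeta^{I_n})\le1$ for both $I=(-\infty,nT+2\ell]$ and $I=[(n+1)T-\ell,\infty)$. It depends only on the noise in $I_n$. By \eqref{pm}, \eqref{OU} and \eqref{crude}, its probability $p_\ve$ is equivalent to $T/\beta_\ve$ when $R$ is large.

On $\mathcal E_n$, Lemma \ref{local}(b) gives an interval $J$ with $|J|\le\ell$ and $N_J(\ve\zeta^{I_n})\ge1+\ve^3/2$. This interval must lie in $I_n'$. Call $n$ \emph{good} if $|Y(nT)|\le\ve^{-2}$. If $n$ is good and $\mathcal E_n$ occurs, then $N_J(\xi)>1$ by \eqref{forget}, and so $\tau_\ve\le(n+1)T$.

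We have $Y((n+1)T)=e^{-TB}Y(nT)+\ve\mathcal G_n$, with independent centered Gaussian vectors $\mathcal G_n$ of bounded covariance. Thus $\sum_{n<l}|Y(nT)|\le2|u|+2\ve\sum_{n<l}|\mathcal G_n|$. By the exponential Chebyshev inequality, for small $\ve$ and all $l\ge1$, the probability that more than $\ve l$ indices $n<l$ are not good is at most $e^{-l}$. Whether $n$ is good is decided by time $nT$, so
$$\PP_u(\tau_\ve>lT)\le(1-p_\ve)^{(1-\ve)l}+e^{-l}\qquad\text{for all }l\ge1 .$$
This gives $\PP_u(\tau_\ve>t\beta_\ve)\le e^{-t}+o(1)$. It also gives $\PP_u(\tau_\ve>t\beta_\ve)\le Ce^{-t/2}$ for all $t$, and the convergence of the moments follows.
\end{proof}

\section{Computation of the constants}\label{constants}

This section proves Theorem \ref{values}. Multiplying $\sigma^2$ by $s$ divides $\Delta$ by $s$, and it affects neither (U) nor \eqref{prefactor}. So it is enough to consider the \emph{reversible noise} $\sigma^2=M^{-1}$ and the \emph{uniform noise} $\sigma^2=h^{-1}\Id$. By \eqref{Gamma} we have $\Gamma=\Gamma_0-\Lambda$, where $\Lambda=0$ for the former and
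$$\Lambda=\frac h4\big(k*\check k+k_1*\check k_1\big),\qquad k_1(t)=\kappa(e^{-tB})_{d1}1_{\{t>0\}},$$
for the latter. We translate every instanton so that $y(0)=1/2$.

\subsection{A factorization of the Euler--Lagrange equations}
Let $r=\dot y-\rho/2$. We differentiate the equation for $y$ in \eqref{ELeq}, and use $\Gamma_0'=\frac12(\check k-k)$ and $\check L_a\rho=0$. This gives
\begin{equation}\label{r}
L_ar=-\Lambda'*m,\qquad\big(y-\check k*f(y)\big)'=\check L_ar .
\end{equation}
In particular $r\in L^1$, by Lemma \ref{linear}.

Suppose that (U) fails. There are two possibilities.
\begin{itemize}
\item There is a second instanton, with data $\tilde y,\tilde m$. Then we put $(v,\mu)=(\tilde y-y,\tilde m-m)$, $\tilde a=f'(\tilde y)$, $\bar a=\int_0^1f'(y+sv)\,ds$ and $\hat a=\tilde a-a$.
\item The kernel of $1-\K$ has dimension at least two. Then we take a nonzero solution $(v,\mu)$ of \eqref{jacobi} with $v(0)=0$, and we put $\tilde a=\bar a=a$ and $\hat a=f''(y)v$.
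\end{itemize}
In both cases $(v,\mu)\ne0$, $v(0)=0$, $v,\dot v\in X$ and $\mu\in L^1$. Moreover
\begin{equation}\label{ahat}
|\hat a|\le C(1+y^{p-2})\|v\|_\infty,
\end{equation}
where $C$ depends only on $p$ and on an upper bound for $y$ and $\tilde y$. With $\hat\rho=\check k*\mu$ we have
$$v=k*(\bar av)+\Gamma*\mu,\qquad\mu=\tilde a\hat\rho+\hat a\rho,\qquad(\bar av)'=\tilde a\dot v+\hat a\dot y .$$
Let $\hat r=\dot v-\hat\rho/2$. The computation that gave \eqref{r} now gives
\begin{align}
L_{\tilde a}\hat r&=k*(\hat ar)-\Lambda'*\mu,\label{d1}\\
(\check L_{\bar a}v)'&=\check L_{\tilde a}\hat r-\check k*(\hat ar),\label{d2}\\
\check L_{\tilde a}\hat\rho&=\check k*(\hat a\rho),\qquad\textstyle\int\hat\rho=-2\int\hat r .\label{d3}
\end{align}
Here $\hat r\in L^1$ by \eqref{d1} and Lemma \ref{linear}, and the last identity expresses $\int\dot v=0$.

\subsection{Reversible noise}

\begin{proof}[Proof of Theorem \ref{values}(i)]
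Here $\Lambda=0$, so $r=0$ and $\rho=2\dot y$. If (U) failed, \eqref{d1} would give $\hat r=0$ and \eqref{d2} would give $\check L_{\bar a}v=0$. Since $v(0)=0$, Lemma \ref{linear} would force $v=0$, and then $\hat\rho=0$ and $\mu=0$. So (U) holds. Furthermore,
$$2\Delta=\ip m{\Phi(y)}=2\int\dot y\,\big(yf'(y)-f(y)\big)\,dt=2\Delta_0 .$$
Since $2V(\one)=\Delta_0$, every connecting path satisfies
\begin{equation}\label{action}
\frac12\int|\dot\varphi-b(\varphi)|_M^2=\Delta_0+\frac12\int|\dot\varphi+b(\varphi)|_M^2 .
\end{equation}
Hence the instanton has $\dot\varphi=-b(\varphi)$ and $\sigma w=2\dot\varphi$.

To evaluate the determinant, let $\mathcal H(t)=-Db(\varphi(t))$ and $\D=\partial_t+\mathcal H$, acting on $L^2(\R;\R^d)$ with the scalar product induced by $M$. The eigenvalues of $\mathcal H(-\infty)$ are the $\lambda_i$. Those of $\mathcal H(+\infty)=B-p\kappa e_de_d^T$ are $\nu_1=-\lambda_+$ and $\nu_2,\dots,\nu_d>0$, and $\prod_i\nu_i/\lambda_i=1-p$.

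As $\dot{\mathcal H}$ is integrable, the results of Callias \cite{Ca} apply, in the form given in \cite[Corollary 1.2 and Proposition 1.3]{Pu}. They state that $\D$ is Fredholm of index $-1$ and that, for $s>0$,
\begin{equation}\label{callias}
\mathrm{tr}\big((\D\D^*+s)^{-1}-(\D^*\D+s)^{-1}\big)=\frac1{2s}\sum_i\Big(\frac{\lambda_i}{\sqrt{\lambda_i^2+s}}-\frac{\nu_i}{\sqrt{\nu_i^2+s}}\Big).
\end{equation}
The operator $\D$ is injective, $\D^*\dot\varphi=0$ and $\D\dot\varphi=2\ddot\varphi$. The quadratic form of $\D^*\D-\D\D^*=-2\dot{\mathcal H}$ is $\int\psi z_d^2$. Therefore $\K$ is unitarily equivalent to $\K_0$, where
$$\K_s=(\D^*\D+s)^{-1/2}(-2\dot{\mathcal H})(\D^*\D+s)^{-1/2}.$$
The function $\det(1-\K_s)$ tends to $1$ as $s\to\infty$, and its logarithmic derivative is \eqref{callias}. Thus
$$\det(1-\K_s)=\prod_i\frac{\sqrt{\nu_i^2+s}+\nu_i}{\sqrt{\lambda_i^2+s}+\lambda_i}\sim\frac{(p-1)s}{4\lambda_+^2}\qquad\text{as }s\to0 .$$
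The top eigenvalue of $\K_s$ is the maximum of $\int\psi z_d^2/(\|\D z\|^2+s\|z\|^2)$. At $s=0$ it is simple and attained at $z=\dot\varphi$. By first order perturbation theory it equals $1-s\|w\|^2/(4\|\dot w\|^2)+o(s)$. It follows that
$${\det}'(1-\K)=\frac{(p-1)\|\dot w\|^2}{\lambda_+^2\|w\|^2},$$
and \eqref{prefactor} gives the value of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}(ii)]
By \eqref{Gamma}, $\Gamma(t)$ is strictly increasing in each $\sigma_i$, for every $t$. By \eqref{dual}, $\Delta$ is strictly decreasing in each $\sigma_i$. For $d\ge3$ we have $\frac h2M^{-1}\le\Id\le hM^{-1}$, and neither inequality is an equality. The claim follows from (i).
\end{proof}

\subsection{Fine meshes}

\begin{proof}[Proof of Theorem \ref{values}(iii)]
Let $h=1/(d-1)\to0$ along a sequence. Constants are now independent of $h$, and the argument applies to both noises.

\smallskip\noindent\textbf{1}. We start with the kernels. We have $|\one|_M=1$ and $\max_iu_i^2\le2\ip u{Bu}_M$. Hence $\frac12\le\lambda\le1$ and
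$$\phi_d^1=\lambda\ip{\phi^1}\one_M\ge\lambda/\max_i\phi_i^1\ge\sqrt{\lambda/2}.$$
Together with $\frac12\Gamma_0\le\Gamma\le\Gamma_0$, this gives $\Gamma\ge\frac18e^{-\lambda|t|}$ and $0\le\Lambda\le\frac12e^{-\lambda|t|}$.

Solving $(z+B)u=\kappa e_d$ with $u_i$ proportional to $\cosh((i-1)\vartheta)$, where $\cosh\vartheta=1+h^2z/2$, we find for $z>0$
\begin{equation}\label{transform}
\int_0^\infty k(t)e^{-zt}dt=\frac1{1+h^{-1}\sinh\vartheta\,\tanh((d-1)\vartheta)}\ \longrightarrow\ \frac1{1+\sqrt z\tanh\sqrt z}.
\end{equation}
The limit vanishes as $z\to\infty$. So the measures that represent $k$ as a mixture of exponential densities are tight, and they converge weakly. Hence $k$ converges in $L^1$ to a mixture $k_\infty$. Since $\lambda_+$ is the point where the left-hand side of \eqref{transform} equals $1/p$, we also have $\lambda_+\to\lambda_*$.

By Cramer's rule the Laplace transform of $k_1$ is $\prod_i\lambda_i/(\lambda_i+z)$. So $k_1$ is a convolution of exponential densities. It is therefore log-concave and bounded by $\lambda\le1$. It follows that $\Lambda$ is even and decreasing in $|t|$. Since $hk(t)\le\min\{2,h/t\}$ and $k$ converges in $L^1$, we have $\Lambda(0)=\frac h4\int(k^2+k_1^2)\to0$. In particular $\Gamma$ converges uniformly.

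Fix $\nu$ with $(2-p)^+<\nu<1$. Integration by parts and dominated convergence give
\begin{equation}\label{small}
\int|\Lambda'(t)|\,e^{\nu\lambda|t|}\,dt\to0 .
\end{equation}
By \eqref{dual}, $|(2\Delta)^{-1}-(2\Delta_0)^{-1}|\le\Lambda(0)/\delta_0^2$. So $\Delta\to\Delta_0$. After rescaling to $\sigma=\Id$, this is the claim on $h\Delta$.

\smallskip\noindent\textbf{2}. Next we show that the fronts $y$ are uniformly precompact. The left-hand side of \eqref{action} is at most $\Delta$, so $\int|\dot\varphi+b(\varphi)|_M^2\to0$. Thus, uniformly in $-\infty\le s<t\le\infty$,
\begin{equation}\label{energy}
V(\varphi(s))+\frac12\int_s^t|b(\varphi)|_M^2\le V(\varphi(t))+o(1).
\end{equation}
The partial sums $\sum_{l\le i}M_{ll}b_l(u)$ equal $(u_{i+1}-u_i)/h$ for $i<d$, and $g(u_d)$ for $i=d$. Hence
$$|g(u_d)|\le|b(u)|_M,\qquad V_0(u_d)\le V(u)\le V_0(u_d)+\tfrac12|b(u)|_M^2 .$$
By \eqref{ELeq} and Step 1, the functions $y$ are equicontinuous up to the first time they reach $2$.

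Fix $\eta\in(0,1/4)$, and let $t_*$ be the first time at which $y=1-\eta'$, where $0<\eta'<\eta/2$. By \eqref{energy},
$$\frac12\int_{t_*}^\infty g(y)^2\le V_0(1)-V_0(1-\eta')+o(1).$$
By equicontinuity, a passage of $|y-1|$ from $\eta/2$ to $\eta$ adds at least $c(\eta)>0$ to this integral. So $|y-1|\le\eta$ after $t_*$, provided that $\eta'$ and $h$ are small.

Again by \eqref{energy}, for any $R$ there is $t\in[t_*-R,t_*]$ with $|b(\varphi(t))|_M^2\le C/R$. As $0<y(t)\le1-\eta'$, both $y(t)$ and $V(\varphi(t))$ are small when $R$ is large. Then \eqref{energy} gives $V_0(y)<V_0(\eta)$ on $(-\infty,t]$, and so $y<\eta$ there by continuity.

Since $y(0)=1/2$, we have $0\in[t_*-R,t_*]$. By the Arzel\`a--Ascoli theorem, a subsequence of $y$ converges uniformly on $\R$ to a front $y_\infty$.

\smallskip\noindent\textbf{3}. We derive uniform estimates. Along the subsequence, $L_a$ and $\check L_a$ converge in norm to operators covered by Lemma \ref{linear}. Hence, for small $h$,
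\begin{equation}\label{uniform}
\begin{gathered}
\|F\|_1\le C\|L_aF\|_1,\qquad\|F\|_\infty\le C\|L_aF\|_\infty,\\
\|F\|_1\le C\big(\|\check L_aF\|_1+|\textstyle\int F|\big),\qquad\|F\|_\infty\le C\big(\|\check L_aF\|_\infty+|F(0)|\big),
\end{gathered}
\end{equation}
for $F$ in $L^1$ or in $X$, as appropriate. By \eqref{r} and \eqref{small}, $\|r\|_1\to0$, so $\int\rho\to2$. Since $\check L_a\rho=0$, it follows that $\rho$ converges, in $L^1$ and uniformly, to the element $\rho_\infty$ of the limiting kernel that has integral $2$. Therefore $m$ is bounded and has a nonzero limit, and $\|r\|_\infty\to0$. From $y\ge\Gamma*m$ and Step 2 we get $y\ge c\omega$.

Let $\|F\|_*=\int|F|\omega^{-\nu}$. For each $h$ this is finite for $F=\rho$ and $F=r$, by Proposition \ref{EL}. In this norm, convolution with $k$ or $\check k$ is bounded by $(1-\nu)^{-1}$, and convolution with $\Lambda'$ is $o(1)$ by \eqref{small}. Since $a$ is uniformly small near $-\infty$,
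$$\|aF\|_*\le\tfrac{1-\nu}2\|F\|_*+C\|F\|_1 .$$
The equations $\rho=\check k*(a\rho)$ and $r=k*(ar)-\Lambda'*m$ now give
\begin{equation}\label{star}
\|\rho\|_*\le C,\qquad\|r\|_*\to0 .
\end{equation}

\smallskip\noindent\textbf{4}. Suppose that (U) fails along the sequence. After passing to a further subsequence, \eqref{uniform} also holds for $\tilde a$ and $\bar a$. By \eqref{ahat}, \eqref{star} and $y\ge c\omega$,
$$\|\hat a\rho\|_1\le C\|v\|_\infty,\qquad\|\hat ar\|_1\le o(1)\|v\|_\infty .$$
Then \eqref{d1}, \eqref{d2} and \eqref{d3} give, respectively,
$$\|\hat r\|_1\le o(1)\big(\|v\|_\infty+\|\mu\|_1\big),\qquad\|v\|_\infty\le C\|\hat r\|_1+o(1)\|v\|_\infty,\qquad\|\mu\|_1\le C\big(\|v\|_\infty+\|\hat r\|_1\big).$$
For small $h$ these inequalities force $(v,\mu)=0$, which is a contradiction. So (U) holds for all large $d$.

\smallskip\noindent\textbf{5}. It remains to find the limit of $K$. By \eqref{r} and $\|r\|_1\to0$, we have $y_\infty=\check k_\infty*f(y_\infty)$. The difference of two fronts that solve this equation and equal $1/2$ at the origin lies in the kernel of an operator $\check L_{\bar a}$ and vanishes at $0$. By Lemma \ref{linear} it is zero. So $y_\infty$ and $\rho_\infty$ depend neither on the subsequence nor on the noise.

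Consequently $\dot y=\rho/2+r$ converges uniformly, $\psi$ converges in $L^1$ by \eqref{star}, and the operator $\mathcal S_y$ from the proof of Lemma \ref{expansion} converges in norm on $X$. All the limits are the same for both noises. This also holds for the positive limits of $\|w\|^2=2\Delta$ and $\|\dot w\|^2=\ip{\K\dot w}{\dot w}=\int\psi\dot y^2$.

Let $\mu_t$ be the measure $\eta\mapsto(\mathcal S_y\eta)(t)$. The operator $\mathcal S_yG$ vanishes on $w$ and equals $\mathcal R$ on $w^\perp$. So $\K$ has the same nonzero eigenvalues as the positive operator on $L^2(\R)$ with kernel
$$\sqrt{\psi(t)\psi(s)}\ \ip{\mu_t}{\Gamma*\mu_s}.$$
These operators converge in Hilbert--Schmidt norm, and their traces converge. Hence the entire functions $z\mapsto\det(1-z\K)$ converge locally uniformly. Thus $\det'(1-\K)$, which is minus their derivative at $z=1$, converges too.

We conclude that \eqref{prefactor} has the same limit for both noises. By part (i), this limit is $2\pi\sqrt{p-1}/\lambda_*$.
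\end{proof}

\end{document}
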